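# Sharp global existence criteria for wave equations with Orlicz type nonlinearities in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shifted wave equation in $\mathbb H^n$, $n\ge2$, with a nonlinear term that is barely superlinear at zero. For nonlinearities behaving like $\mu|u|(\log 1/|u|)^{1-p}$ near zero, with at most Sobolev growth at infinity, all small data yield global solutions if $p>3$, or if $p=3$ and $\mu\le (n-1)^2/16$. In the remaining cases, for nonlinearities with superlinear power growth at infinity, nonnegative data of size $\varepsilon$ blow up at a time of order $(\log 1/\varepsilon)^{(p+1)/2}$. This determines in every dimension the critical exponent expected by Wang and Zhang, and settles the critical case. A necessary and sufficient criterion is also given for general Young functions. The main tool is a sharp Sobolev inequality at the bottom of the spectrum, in an Orlicz space built from the nonlinearity.

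## 1. Introduction

This paper concerns the alternative between global existence and blow-up for small solutions of

$$
\begin{cases}
u_{tt}-\Delta u-\rho^2u=\mathcal N(u)&\text{in }(0,T)\times\mathbb H^n,\\
u(0)=f,\quad u_t(0)=g&\text{in }\mathbb H^n.
\end{cases}\tag{1.1}
$$

Here $\mathbb H^n$, $n\ge2$, is the hyperbolic space of curvature $-1$, and $\rho=(n-1)/2$. Thus $\rho^2$ is the bottom of the spectrum of $-\Delta$.

In Euclidean space the alternative is governed by the Strauss exponent [GLS, Ta]. In $\mathbb H^n$ no power is critical: for $\mathcal N(t)=|t|^q$, small data give global solutions whenever $1<q<1+4/(n-1)$ [Fo, APV, SSW]. Wang and Zhang [WZ1] therefore looked for the threshold among nonlinearities such as

$$
\mathcal N(t)=|t|\big(\sinh^{-1}(1/|t|)\big)^{1-p},\qquad p>1,\tag{1.2}
$$

which behave like $|t|(\log1/|t|)^{1-p}$ near zero. They expected a critical value of $p$ in every dimension. For $n=3$ they proved global existence if $p>3$ and blow-up if $p<3$. Zhang [Zh] obtained the same for $n=2$; see the account in [WZ2, §1.1.3]. As far as we know, the problem has remained open for $n\geq4$, and for $p=3$ in every dimension.

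We settle both cases. The critical exponent is $3$ for all $n$. At $p=3$ the answer depends on the coefficient of the nonlinearity, and the threshold value belongs to the existence regime. The existence results require at most Sobolev growth at infinity, so (1.2) must be modified for large $|t|$ when $(n-2)p>n+2$.

Following Cianchi, Diebou and Slavíková [CDS], who treat Robin problems in a half-space, we bound a non-homogeneous nonlinearity by a function $A$, which for them is a Young function. From $A$ they compute the Orlicz spaces in which a sharp inequality of Sobolev type, in the spirit of [Ci], returns exactly what the nonlinear term requires. No power scale then intervenes.

Power scales are also inadequate for (1.1). The form $\int(|\nabla u|^2-\rho^2u^2)$ controls $L^s$ norms with $s>2$ [MS], but not the $L^2$ norm, and the potential energy of (1.2) lies in between. We compute from $A$ a companion function $\phi$, which yields an Orlicz–Sobolev inequality with no loss in the constant. In [CDS] the inequality feeds a contraction argument. Here it is combined with conservation of energy, which preserves the constant.

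Our first theorem says that the existence of $\phi$ is necessary and sufficient for global existence for all data of small amplitude and small energy. The next two treat small data in the usual sense, through the oscillation of the linear equation

$$
y''+e^{\rho r}A(e^{-\rho r})\,y=0 .
$$

The last one deals with logarithmic nonlinearities and gives the order of the lifespan. For instance, (1.2) with $p=3$ produces blow-up for arbitrarily small data if $n\le4$. If $n\ge5$, a nonlinearity that agrees with it near zero and has at most Sobolev growth admits global solutions for all small data.

Several other ideas are borrowed. The equation for $\phi$ is the phase-plane equation for travelling fronts in reaction-diffusion theory [GK]. The weighted energy in Lemma 4.3 comes from the same theory [LMN]. Lemma 5.1 refines Cheeger's argument, and its threshold reflects the Hardy inequality with weight $1/(4r^2)$ of [AK, BGG]. The trapping argument goes back to [PS]. The blow-up proof combines Kaplan's eigenfunction method [Ka] with the convex duality of [BP].

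Section 2 contains background, and Section 3 the statements. Section 4 collects one-dimensional lemmas, and Section 5 the Sobolev inequalities. Existence is proved in Section 6 and blow-up in Section 7.

## 2. Functional background

### 2.1. Young functions

Throughout, $A(t)=tD(t)$, where $D:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing, and vanishes only at $0$. This includes every finite-valued Young function that is positive on $(0,\infty)$ and has $A'(0)=0$. Set

$$
B(t)=\int_0^tA(\tau)\,d\tau,\qquad F(t)=\frac{\rho^2t^2}{2}+B(t),\qquad Q(r)=D(e^{-\rho r}).
$$

Then $B$ is a Young function, $2B(t)\le t^2D(t)$, and $Q$ is non-increasing. The conjugate $\widetilde A(b)=\sup_{t\ge0}(bt-A(t))$ satisfies

$$
bt\le A(t)+\widetilde A(b),\qquad\text{and}\qquad \widetilde A(b)\le\lambda b\ \text{ if }\ 0\le b\le D(\lambda).\tag{2.1}
$$

We call $A$ *admissible* if there are $\delta>0$ and a continuous function $\phi:[0,\delta]\to[0,\infty)$ such that

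$$
\phi(t)^2+2F(t)\le4\rho\,\Phi(t)\quad\text{for }t\in[0,\delta],\qquad\text{where }\Phi(t)=\int_0^t\phi .\tag{2.2}
$$

In this case $\Phi>0$ on $(0,\delta]$ and $(\sqrt\Phi)'\le\sqrt\rho$. Hence $\Phi(t)\le\rho t^2$ and $\phi(t)\le2\rho t$.

An equation $y''+Wy=0$ is *non-oscillatory* if it has a solution that is positive near infinity. By Sturm's comparison theorem, this property persists when $W$ is decreased [Ha, Ch. XI].

### 2.2. Function spaces

Let $r$ be the distance from a fixed point $o\in\mathbb H^n$. Radial functions are integrated against $\omega\sinh^{2\rho}r\,dr$, where $\omega=|\mathbb S^{n-1}|$. Integrals with no domain indicated are over $\mathbb H^n$, and $\|\cdot\|_s$ is the norm of $L^s(\mathbb H^n)$. We set $L=-\Delta-\rho^2$ and, for $u\in H^1=H^1(\mathbb H^n)$,

$$
\mathfrak h(u)=\int\big(|\nabla u|^2-\rho^2u^2\big)\ge0,\qquad I(u)=\mathfrak h(u)-2\int B(|u|).
$$

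The Sobolev inequality and the spectral gap give

$$
\|u\|_{q+1}\le C\|\nabla u\|_2\qquad\text{if } 1\le q<\infty\text{ and }(n-2)q\le n+2.\tag{2.3}
$$

If $\chi=y(r)\sinh^{-\rho}r$, with $y\in H^1_0(a,b)$ and $a>0$, then

$$
\|\chi\|_2^2=\omega\int_a^b y^2dr,\qquad \mathfrak h(\chi)=\omega\int_a^b\Big(y'^2+\frac{\rho(\rho-1)}{\sinh^2r}y^2\Big)dr.\tag{2.4}
$$

Balls minimize perimeter among sets of given finite volume [Ch]. Hence

$$
P(E)\ge2\rho|E|+\vartheta(|E|),\tag{2.5}
$$

where, if $m$ is the volume of a ball of radius $R$,

$$
\vartheta(m)=\omega\sinh^{2\rho}R-2\rho m=2\rho\,\omega\int_0^Re^{-r}\sinh^{n-2}r\,dr .
$$

The function $\vartheta$ is strictly increasing, and comparable to $m^{1-1/n}$ near $0$.

Finally, the radial solution $\varphi_0$ of $L\varphi_0=0$ with $\varphi_0(o)=1$ satisfies $0<\varphi_0\le C(1+r)e^{-\rho r}$; see e.g. [APV].

## 3. Main results

For existence we assume that, for some $q>1$ with $(n-2)q\le n+2$,

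$$
\mathcal N\text{ is locally Lipschitz},\qquad|\mathcal N(t)|\le A(|t|)\ \text{ on }\mathbb R,\qquad A(t)\le Ct^q\ \text{ for }t\ge1.\tag{3.1}
$$

For blow-up we assume that, for some $q_0>1$,

$$
\mathcal N\text{ is continuous},\qquad\mathcal N(t)\ge A(|t|)\ \text{ on }\mathbb R,\qquad A(t)\ge ct^{q_0}\ \text{ for }t\ge1.\tag{3.2}
$$

Under (3.1), the energy of $(f,g)\in H^1\times L^2$ is

$$
\mathcal E(f,g)=\tfrac12\|g\|_2^2+\tfrac12\mathfrak h(f)-\int\Big(\int_0^{f(x)}\mathcal N(\tau)\,d\tau\Big)dx .
$$

**Definition 3.1 [Weak solutions].** Let $(f,g)\in H^1\times L^2$. A function $u\in L^\infty_{\rm loc}([0,T);H^1)$, with $u_t\in L^\infty_{\rm loc}([0,T);L^2)$ and $\mathcal N(u)\in L^1_{\rm loc}([0,T)\times\mathbb H^n)$, is a weak solution of (1.1) if

$$
\iint u\,(\Psi_{tt}+L\Psi)=\iint\mathcal N(u)\Psi+\int\big(g\Psi(0)-f\Psi_t(0)\big)\tag{3.3}
$$

for all $\Psi\in C_c^\infty([0,T)\times\mathbb H^n)$. The solution is global if $T=\infty$. The lifespan $T(f,g)$ is the supremum of those $T$ for which a weak solution exists.

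By density, (3.3) extends to compactly supported $\Psi\in C^1\cap W^{2,2}$.

**Theorem 3.2 [Exact criterion].** *Let $A\in C^1$ be convex, let $\mathcal N(t)=A(|t|)$, and assume (3.1) and (3.2). The following are equivalent.*

*(i) For some $\delta>0$, the solution of*

$$
v''+2\rho v'+\rho^2v+A(|v|)=0,\qquad v(0)=\delta,\quad v'(0)=0,\tag{3.4}
$$

*is positive on $[0,\infty)$.*

*(ii) $A$ is admissible.*

*(iii) For some $\delta>0$, the inequality $2\int B(|u|)\le\mathfrak h(u)$ holds for all $u\in H^1$ with $\|u\|_\infty\le\delta$.*

*(iv) There are $\delta,\sigma>0$ such that (1.1) has a global weak solution whenever $(f,g)\in H^1\times L^2$, $\|f\|_\infty\le\delta$ and $\mathcal E(f,g)\le\sigma$.*

*If these conditions fail, then for every $\delta>0$ there is $f\in C_c^\infty$ with $0\le f\le\delta$, $\mathcal E(f,0)<0$ and $T(f,0)<\infty$.*

The next two theorems require no convexity.

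**Theorem 3.3 [Global existence for small data].** *If $A$ is admissible and (3.1) holds, then (1.1) has a global weak solution whenever $\|f\|_{H^1}+\|g\|_2$ is sufficiently small. Moreover, $A$ is admissible if, for some $\gamma\in(0,3)$, the equation*

$$
y''+\big(Q(r)+r^{-\gamma}\big)y=0\tag{3.5}
$$

*is non-oscillatory.*

**Theorem 3.4 [Blow-up for data of fixed shape].** *Assume (3.2). Suppose there are $2\le a_k<b_k$, with $a_k/\log b_k\to\infty$, such that for each $k$ the equation*

$$
y''+Q(r)y=0\tag{3.6}
$$

*has a nontrivial solution vanishing at $a_k$ and $b_k$. Then $T(f,g)<\infty$ for all nonnegative $f,g\in C_c^\infty$, not both zero.*

**Theorem 3.5 [Logarithmic nonlinearities].** *Let $p>1$ and $\mu>0$, and assume that*

$$
D(t)=\mu\Big(\log\frac1t\Big)^{1-p}\Big(1+O\Big(\frac1{\log(1/t)}\Big)\Big)\qquad\text{as }t\to0^+ .
$$

*(a) If $p>3$, or if $p=3$ and $\mu\le(n-1)^2/16$, then $A$ is admissible. Hence, under (3.1), all sufficiently small data in $H^1\times L^2$ have global weak solutions.*

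*(b) In all other cases, let $f,g\in C_c^\infty$ be nonnegative and not both zero. Under (3.2), $T(\varepsilon f,\varepsilon g)$ is finite for all $\varepsilon>0$. For small $\varepsilon$,*

$$
c\Big(\log\frac1\varepsilon\Big)^{\frac{p+1}2}\le T(\varepsilon f,\varepsilon g)\le C\Big(\log\frac1\varepsilon\Big)^{\frac{p+1}2},\tag{3.7}
$$

*where the lower bound holds under (3.1) and the upper bound under (3.2).*

**Remark 3.6.** Theorems 3.3 and 3.4 leave out two kinds of functions: those for which (3.6) is non-oscillatory but every equation (3.5) oscillates, and those for which the zeros in (3.6) grow like a tower of exponentials. Theorem 3.2 includes such functions, with its own notion of smallness.

**Remark 3.7.** Suppose that $|\mathcal N'(t)|\le C(1+|t|^{2/(n-2)})$, with any power allowed if $n=2$. Then $\mathcal N:H^1\to L^2$ is Lipschitz on bounded sets. Weak solutions are therefore unique and belong to $C([0,T);H^1)\cap C^1([0,T);L^2)$.

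**Example 3.8.** Let $2B(t)=\mu t^2\log^{-2}(1/t)$ near $0$, and extend $A=B'$ so that Theorem 3.2 applies. By Theorems 3.3 and 3.5, $A$ is admissible exactly when $\mu\le(n-1)^2/16$. Thus

$$
\frac{(n-1)^2}{16}\int\frac{u^2}{\log^2(1/|u|)}\le\int|\nabla u|^2-\frac{(n-1)^2}4\int u^2
$$

for all $u\in H^1$ with $\|u\|_\infty$ small enough, and the constant on the left is sharp.

**Example 3.9.** Set $\ell_0=r$, $\ell_{j+1}=\log\ell_j$, $P_j=\ell_0\cdots\ell_j$ and $P_{-1}=1$. Suppose that, for large $r$,

$$
Q=\tfrac14\sum_{j=0}^{m-1}P_j^{-2}+\mu P_m^{-2}.
$$

The classical substitution $y=P_{m-1}^{1/2}h(\ell_m)$ turns (3.6) into $h''+\mu s^{-2}h=0$ [Ha, Ch. XI].

If $\mu\le1/4$, then $Q+r^{-5/2}\le\frac14\sum_{j=0}^{m+1}P_j^{-2}$ for large $r$, and Theorem 3.3 applies. If $\mu>1/4$, consecutive zeros satisfy $\ell_m(b_k)=K\ell_m(a_k)$ for a constant $K$. Then $\log b_k\le\sqrt{a_k}$ for large $k$, and Theorem 3.4 applies.

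## 4. Auxiliary results on admissible functions

**Lemma 4.1.** *If condition (i) of Theorem 3.2 holds, then $A$ is admissible.*

*Proof.* Since $(e^{2\rho s}v')'<0$, we have $v'<0$ on $(0,\infty)$. If $v$ had a positive limit, then $(v'+2\rho v)'\le-c<0$, which contradicts $v>0$. Thus $v\to0$.

The function $H=v'^2/2+F(v)$ satisfies $H'=-2\rho v'^2$. Hence $v'^2$ has a limit, which must be $0$. Define $\phi(v(s))=-v'(s)$ and $\phi(0)=0$. Then

$$
H(s)=2\rho\int_s^\infty v'^2=2\rho\,\Phi(v(s)),
$$

which is (2.2) with equality. ∎

**Lemma 4.2.** *If (3.5) is non-oscillatory for some $\gamma\in(0,3)$, then $A$ is admissible. In particular, if $A$ is not admissible, then $\limsup_{r\to\infty}r^2Q(r)>0$.*

*Proof.* Put $W=Q+r^{-\gamma}$, and let $y>0$ solve (3.5) on $[r_0,\infty)$. Then $y$ is concave, so $z=y'/y$ satisfies $0\le z\le1/(r-r_0)$. Moreover $z'=-z^2-W$. Since $W$ is non-increasing,

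$$
\tfrac r2W(r)\le\int_{r/2}^rW\le z(r/2)
$$

for large $r$. Hence $zz'=O(r^{-3})$.

For $t=e^{-\rho r}$, set $\phi(t)=t(\rho-z(r))$. Then $\phi'=\rho-z+z'/\rho$, and

$$
\phi\phi'-2\rho\phi+\rho^2t+A(t)=t\Big(z^2+z'+Q-\frac{zz'}\rho\Big)=t\big(-r^{-\gamma}+O(r^{-3})\big).
$$

For small $t$ this is negative and $\phi$ is positive. Integration from $0$ gives (2.2).

If $r^2Q\to0$, then $Q+r^{-5/2}\le1/(4r^2)$ for large $r$. This proves the last assertion. ∎

**Lemma 4.3.** *Let $A$ be locally Lipschitz, and suppose that the solution of (3.4) has a positive zero. Then there is a compactly supported, radially non-increasing Lipschitz function $f$ such that $0\le f\le\delta$, $I(f)<0$, and*

$$
\int\big(\nabla f\cdot\nabla\psi-\rho^2f\psi\big)<\int A(f)\psi\qquad\text{for every positive }\psi\in C^1(\mathbb H^n).\tag{4.1}
$$

*Proof.* For $\eta\ge0$, let $v_\eta$ solve (3.4) with $2\rho v'$ replaced by $(2\rho+\eta)v'$. The first zero $s_0$ of $v_0$ is simple. So, for small $\eta$, $v_\eta$ has a first zero $s_\eta$ close to $s_0$, and $v_\eta'<0$ on $(0,s_\eta]$.

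Let $h_\eta$ equal $\delta$ on $(-\infty,0]$, $v_\eta$ on $[0,s_\eta]$, and $0$ afterwards. Set

$$
J(\eta)=\int_{\mathbb R}e^{2\rho s}\big(h_\eta'^2-2F(h_\eta)\big)ds .
$$

On $(0,s_0)$,

$$
\frac d{ds}\Big[e^{2\rho s}\big(v_0'^2+2F(v_0)\big)\Big]=-2\rho e^{2\rho s}\big(v_0'^2-2F(v_0)\big).
$$

The half-line $(-\infty,0]$ contributes $-F(\delta)/\rho$ to $J(0)$. Hence $J(0)=-e^{2\rho s_0}v_0'(s_0)^2/(2\rho)<0$. By continuity, we can fix $\eta>0$ with $J(\eta)<0$.

Put $f=h_\eta(r-R)$. By dominated convergence, $4^\rho e^{-2\rho R}I(f)\to\omega J(\eta)$ as $R\to\infty$. Fix $R$ so large that $I(f)<0$ and $2\rho\coth R\le2\rho+\eta$.

For $r<R$ we have $Lf=-\rho^2\delta$. For $R<r<R+s_\eta$,

$$
Lf=A(f)+(2\rho+\eta-2\rho\coth r)\,h_\eta'(r-R)\le A(f).
$$

The function $f$ is $C^1$ across $r=R$. Its corner at $r=R+s_\eta$ contributes to $Lf$ the negative multiple $v_\eta'(s_\eta)$ of surface measure. This gives (4.1). ∎

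**Lemma 4.4.** *Suppose that a nontrivial solution of (3.6) vanishes at $a$ and $b$, where $1\le a<b$. Then some nonzero $Y\in H^1_0(a-1,b+1)$ satisfies*

$$
\int(Y'^2-QY^2)\,dr\le-\frac1{2b^3}\int Y^2dr .
$$

*Proof.* We may assume that the solution $y$ is positive on $(a,b)$ and that $y'(a)=1$. By concavity, $y\le r-a$. Extend $y$ by zero, and put $\xi=(1-|r-a|)_+$.

Let $\mathfrak b(\cdot,\cdot)$ be the bilinear form associated with the left-hand side. Integration by parts gives $\mathfrak b(y,y)=0$ and $\mathfrak b(y,\xi)=y'(b)\xi(b)-1\le-1$. Also $\mathfrak b(\xi,\xi)\le2$. Thus $Y=y+\xi/2$ satisfies $\mathfrak b(Y,Y)\le-1/2$, while $\int Y^2\le\frac23b^3+\frac13\le b^3$. ∎

**Lemma 4.5.** *Assume that $A(t)\ge ct^{q_0}$ for $t\ge1$. Let $N\ge2$ satisfy $N/(N-1)\le q_0$. Then*

$$
\widetilde A(b)\le\lambda b+C\big(b/D(\lambda)\big)^N\qquad\text{for }b\ge0,\ 0<\lambda\le1.
$$

*Proof.* If $b\le D(\lambda)$, use (2.1). Otherwise, treating $t\le1$ and $t\ge1$ separately gives $\widetilde A(b)\le b+Cb^N$. The claim follows since $b/D(\lambda)>1$ and $D(\lambda)\le D(1)$. ∎

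## 5. Sharp Sobolev inequalities in Orlicz spaces

In this section $A$ is admissible, and $\delta$, $\phi$, $\Phi$ are as in (2.2).

**Lemma 5.1.** *If $v\in H^1$ and $0\le v\le\delta$, then*

$$
I(v)\ge2\int_0^\delta\phi(t)\,\vartheta\big(|\{v>t\}|\big)\,dt .
$$

*Proof.* Since $\phi(t)\le2\rho t$, we have $\phi(v)\in L^2$. By the coarea formula and (2.5),

$$
\int\phi(v)|\nabla v|=\int_0^\delta\phi(t)P(\{v>t\})\,dt\ge2\rho\int\Phi(v)+\int_0^\delta\phi(t)\,\vartheta\big(|\{v>t\}|\big)\,dt .
$$

Now integrate the inequality $|\nabla v|^2\ge2\phi(v)|\nabla v|-\phi(v)^2$. The conclusion follows because $4\rho\Phi-\phi^2\ge2F$. ∎

The remainder term allows us to handle unbounded functions. With $q$ as in (3.1), set

$$
Z(u)=\big\|(|u|-\delta/2)_+\big\|_{q+1}.
$$

This functional is continuous on $H^1$.

**Lemma 5.2.** *Assume that $A$ grows as in (3.1). There are $\beta>0$ and $\sigma\in(0,1/2]$ with the following property. If $u\in H^1$ and $Z(u)\le\beta$, then $I(u)\ge0$. If in addition $I(u)\le4\sigma$, then $Z(u)\le\beta/2$.*

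*Proof.* Put $v=\min\{|u|,\delta\}$, $w=(|u|-\delta)_+$ and $m(t)=|\{|u|>t\}|$. Then

$$
I(u)=I(v)+\|\nabla w\|_2^2-2\int\big(F(|u|)-F(v)\big).
$$

We have $F(|u|)-F(v)\le C(w+w^{q+1})$ and $\|w\|_{q+1}\le\beta$. For small $\beta$, Hölder's inequality and (2.3) give

$$
\begin{aligned}
2\int\big(F(|u|)-F(v)\big)&\le Cm(\delta)^{\frac q{q+1}}\|\nabla w\|_2+C\beta^{q-1}\|\nabla w\|_2^2\\
&\le\tfrac12\|\nabla w\|_2^2+C'm(\delta)^{\frac{2q}{q+1}} .
\end{aligned}
$$

Now $m(\delta)\le(2\beta/\delta)^{q+1}$ and $2q/(q+1)>1-1/n$. We can therefore fix $\beta$ so small that

$$
C'm(\delta)^{\frac{2q}{q+1}}\le\Phi(\delta)\,\vartheta(m(\delta))\le\int_0^\delta\phi(t)\,\vartheta(m(t))\,dt .
$$

Lemma 5.1 then yields

$$
I(u)\ge\Phi(\delta/2)\,\vartheta\big(m(\delta/2)\big)+\tfrac12\|\nabla w\|_2^2\ge0.\tag{5.1}
$$

On the other hand,

$$
Z(u)\le\tfrac\delta2\,m(\delta/2)^{\frac1{q+1}}+C\|\nabla w\|_2 .
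$$

By (5.1), the right-hand side is at most $\beta/2$ if $I(u)\le4\sigma$ and $\sigma$ is small enough. ∎

**Corollary 5.3.** *Under the same assumptions, the Luxemburg norm associated with $B$ satisfies $\|u\|_{L^B}\le C\,\mathfrak h(u)^{1/2}$ for all $u\in H^1$.*

*Proof.* Suppose that $\mathfrak h(u)\le4\sigma$. Then $I(\tau u)\le4\sigma$ for $\tau\in[0,1]$. By Lemma 5.2, the continuous function $\tau\mapsto Z(\tau u)$ never equals $\beta$. Hence $Z(u)<\beta$ and $I(u)\ge0$, so that $\int B(|u|)\le2\sigma\le1$. Homogeneity completes the proof. ∎

## 6. Proofs of Theorems 3.3 and 3.5: existence

Assume (3.1), and set $\mathcal N_j(t)=\mathcal N(\max\{-j,\min\{t,j\}\})$. This function is globally Lipschitz, and $|\mathcal N_j(t)|\le A(|t|)$.

The contraction principle, applied to Duhamel's formula, gives a global solution $u_j\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ of (1.1) with $\mathcal N_j$ in place of $\mathcal N$. The corresponding energy $\mathcal E_j$ is conserved, and so

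$$
\|\partial_tu_j(t)\|_2^2+I(u_j(t))\le2\mathcal E_j(f,g).\tag{6.1}
$$

By dominated convergence, $\mathcal E_j(f,g)\to\mathcal E(f,g)$.

**Lemma 6.1.** *Suppose that, for every $T'<T$, the quantity $\|u_j\|_{H^1}+\|\partial_tu_j\|_2$ is bounded on $[0,T']$ uniformly in large $j$. Then (1.1) has a weak solution on $[0,T)$.*

*Proof.* By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ and a.e. to a function $u$ with the same bounds. The functions $\mathcal N_j(u_j)$ converge a.e. to $\mathcal N(u)$. By (2.3), they are bounded in $L^{(q+1)/q}_{\rm loc}$. Hence they converge in $L^1_{\rm loc}$, and (3.3) passes to the limit. ∎

**Lemma 6.2.** *Let $A$ be admissible, and let $\beta,\sigma$ be as in Lemma 5.2. If $Z(f)<\beta$ and $\mathcal E(f,g)\le\sigma$, then (1.1) has a global weak solution.*

*Proof.* For large $j$, (6.1) gives $I(u_j(t))\le4\sigma$. By Lemma 5.2, the continuous function $Z(u_j(t))$ never equals $\beta$. Thus $Z(u_j(t))<\beta$ and $I(u_j(t))\ge0$ for all $t$.

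It follows that $\|\partial_tu_j\|_2^2\le4\sigma$ and $\|u_j(t)\|_2\le\|f\|_2+2\sqrt\sigma\,t$. Since $F(s)\le Cs^2+C(s-\delta/2)_+^{q+1}$, we also have

$$
\|\nabla u_j\|_2^2\le4\sigma+C\|u_j\|_2^2+C\beta^{q+1}.
$$

Lemma 6.1 applies with $T=\infty$. ∎

*Proof of Theorem 3.3.* Both $Z(f)$ and $\mathcal E(f,g)$ tend to zero with $\|f\|_{H^1}+\|g\|_2$. Apply Lemmas 6.2 and 4.2. ∎

*Proof of Theorem 3.5(a).* We have $Q(r)=\mu(\rho r)^{1-p}(1+O(1/r))$, and $(n-1)^2/16=\rho^2/4$. In either case, for large $r$,

$$
Q(r)+r^{-5/2}\le\frac1{4r^2}+\frac1{4r^2\log^2r}.
$$

The equation with the right-hand side as coefficient has the solution $\sqrt{r\log r}$. Hence (3.5) is non-oscillatory with $\gamma=5/2$, and Theorem 3.3 applies. ∎

*Proof of the lower bound in (3.7).* Put $\Lambda=\log(1/\varepsilon)$ and $k^2=C_1\Lambda^{1-p}$, with $C_1$ so large that $D(\sqrt\varepsilon)\le k^2$ for small $\varepsilon$. Treating $s\le\sqrt\varepsilon$ and $s\ge\sqrt\varepsilon$ separately, we get

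$$
2B(s)\le k^2s^2+C\varepsilon^{(1-q)/2}s^{q+1}.
$$

Let $u_j$ have data $(\varepsilon f,\varepsilon g)$, so that $\mathcal E_j\le C\varepsilon^2$. As long as $\|u_j\|_{H^1}\le\varepsilon^{3/4}$, (6.1) and (2.3) give

$$
\|\partial_tu_j\|_2^2+\mathfrak h(u_j)\le C\varepsilon^2+k^2\|u_j\|_2^2+C\varepsilon^{(q-1)/4}\|u_j\|_{H^1}^2 .
$$

Recall that $\|u\|_{H^1}^2=\mathfrak h(u)+(1+\rho^2)\|u\|_2^2$, and note that $\varepsilon^{(q-1)/4}=o(k^2)$. For small $\varepsilon$ we obtain

$$
\|\partial_tu_j\|_2^2+\tfrac12\mathfrak h(u_j)\le C\varepsilon^2+2k^2\|u_j\|_2^2 .
$$

Gronwall's lemma bounds $\|u_j(t)\|_2$ by $C\varepsilon k^{-1}e^{2kt}$. The last display then gives the same bound for $\|u_j(t)\|_{H^1}+\|\partial_tu_j(t)\|_2$.

For $t\le\Lambda/(16k)$, this bound is at most $C\varepsilon^{7/8}/k<\varepsilon^{3/4}$. By continuity, it holds on that whole interval. Lemma 6.1 gives $T(\varepsilon f,\varepsilon g)\ge\Lambda/(16k)=c\Lambda^{(p+1)/2}$. ∎

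## 7. Proofs of Theorems 3.2, 3.4 and 3.5: blow-up

Throughout this section (3.2) holds. Fix an integer $N\ge\max\{2,\rho\}$ as in Lemma 4.5.

We use radially non-increasing potentials $V$ such that, for some $S\ge1$,

$$
0\le V\le1,\qquad V=0\ \text{ for }r>S,\qquad \inf\operatorname{spec}(L-V)=-\kappa^2<0,\tag{7.1}
$$

where $\kappa\in(0,1]$. The essential spectrum of $L-V$ is $[0,\infty)$. Hence $-\kappa^2$ is a simple eigenvalue, with a positive radial eigenfunction $\psi\in C^1\cap W^{2,2}_{\rm loc}$. We normalize it by $\psi(o)=1$, and set $\nu=\rho+\kappa$.

**Lemma 7.1.** *With constants depending only on $n$,*

$$
\Big|\frac{\psi'}\psi+\nu\Big|\le Ce^{-2(r-S)_+},\qquad e^{-Cr}\le\psi\le Ce^{CS}e^{-\nu r},\qquad\psi\le\varphi_0 .
$$

*Proof.* We have $|\Delta\psi|\le(\rho^2+1)\psi$. Harnack's inequality and interior gradient estimates on unit balls give $|\psi'|\le C\psi$. Likewise $|\varphi_0'|\le C\varphi_0$.

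A direct computation shows that

$$
(L+\kappa^2)\cosh^{-\alpha}r=\big(\kappa^2-(\alpha-\rho)^2\big)\cosh^{-\alpha}r+\alpha(\alpha+1)\cosh^{-\alpha-2}r .
$$

Consequently $(L+\kappa^2)\psi_*=0$ for $r>0$, where

$$
\psi_*=\cosh^{-\nu}r\;G(\cosh^{-2}r),\qquad G={}_2F_1\big(\tfrac\nu2,\tfrac{\nu+1}2;1+\kappa;\,\cdot\,\big).
$$

Any independent radial solution behaves like $e^{(\kappa-\rho)r}$ and is not square integrable at infinity. So $\psi$ is a multiple of $\psi_*$ for $r\ge S$. On $[0,\cosh^{-2}1]$ we have $G\ge1$, and $G'$ is bounded uniformly in $\kappa$. This proves the first estimate. The second follows by integration.

Finally, let $\mathcal W=\sinh^{2\rho}r\,(\psi'\varphi_0-\psi\varphi_0')$. It vanishes at $0$ and at $\infty$, and

$$
\mathcal W'=(\kappa^2-V)\,\psi\varphi_0\sinh^{2\rho}r .
$$

Since $V$ is non-increasing, $\mathcal W'$ is first nonpositive and then nonnegative. Thus $\mathcal W\le0$, and $\psi/\varphi_0$ is non-increasing. ∎

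The next lemma needs no positivity of the wave propagator. The cut-off follows incoming light cones, which cancels the leading error terms at spatial infinity.

**Lemma 7.2.** *Let $V$ satisfy (7.1), and let $f,g$ be supported in $\{r\le R_0\}$. If (1.1) has a weak solution on $[0,T)$, with $R_0+2\le T<\infty$, then*

$$
\int(g+\kappa f)\psi\le\frac1\kappa\int\widetilde A(V)\psi+Ce^{CS-\kappa T}\big(1+Q(T)^{-N}\big),\tag{7.2}
$$

*where $C$ depends only on $n$, $A$ and $N$.*

*Proof.* Take a smooth non-increasing $\zeta$ that equals $1$ on $(-\infty,0]$, is positive on $(0,1)$, and vanishes on $[1,\infty)$. Put

$$
\Xi=\zeta^{2N},\qquad\tau=t+\log\cosh r-T+2,\qquad\Psi=e^{-\kappa t}\psi(r)\,\Xi(\tau).
$$

Then $\Psi$ is compactly supported in $[0,T)\times\{r\le T\}$. On the support of the data, $\Psi(0)=\psi$ and $\Psi_t(0)=-\kappa\psi$.

Since $|\nabla\tau|=\tanh r$ and $\Delta\tau=2\rho+\cosh^{-2}r$,

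$$
\Psi_{tt}+L\Psi=V\Psi+e^{-\kappa t}\psi\Big[\frac{\Xi''-\Xi'}{\cosh^2r}-2\,\Xi'\Big(\nu+\frac{\psi'}\psi\tanh r\Big)\Big].
$$

Let $b=|\Psi_{tt}+L\Psi|/\Psi$ on $\{\tau<1\}$. Then $b=V$ on $\{\tau\le0\}$. On the strip $\Sigma=\{0<\tau<1\}$, Lemma 7.1 gives

$$
b\le Ce^{-2(r-S)_+}\zeta(\tau)^{-2}.
$$

By (3.3), (3.2) and (2.1),

$$
\int(g+\kappa f)\psi\le\iint\big(b|u|-A(|u|)\big)\Psi\le\iint\widetilde A(b)\Psi .
$$

The region $\{\tau\le0\}$ contributes at most $\kappa^{-1}\int\widetilde A(V)\psi$. On $\Sigma$, Lemma 4.5 with $\lambda=e^{-\rho T}$ gives

$$
\widetilde A(b)\,\Xi\le C\big(e^{-\rho T}+Q(T)^{-N}e^{-2N(r-S)_+}\big).
$$

On $\Sigma$ we also have $t\ge T-2-r$, and hence $e^{-\kappa t}\psi\le Ce^{CS-\kappa T}e^{-\rho r}$. The time sections of $\Sigma$ have length at most $1$. Its contribution is therefore at most

$$
Ce^{CS-\kappa T}\int_0^T\big(e^{-\rho T}+Q(T)^{-N}e^{-2N(r-S)_+}\big)e^{\rho r}dr .
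$$

Since $2N>\rho$, (7.2) follows. ∎

*Proof of Theorem 3.2.* Lemma 4.1 gives (i)⇒(ii). Lemma 5.1, applied to $|u|$, gives (ii)⇒(iii). Lemma 4.3 gives (iii)⇒(i). Lemma 6.2 gives (ii)⇒(iv), since $Z(f)=0$ when $\|f\|_\infty\le\delta/2$. It remains to prove the final assertion when (i)–(iii) fail, for it also shows that (iv) fails.

We may take $\delta$ so small that $A'(\delta)\le1$. Let $f$ be given by Lemma 4.3, and put $V=A'(f)$. Then

$$
\mathfrak h(f)<2\int B(f)\le\int fA(f)\le\int Vf^2,
$$

so $V$ satisfies (7.1). By convexity, $\widetilde A(V)=fV-A(f)$. Since $V\psi=(L+\kappa^2)\psi$, inequality (4.1) yields

$$
\int\widetilde A(V)\psi=\kappa^2\int f\psi+\int\big(\nabla f\cdot\nabla\psi-\rho^2f\psi-A(f)\psi\big)<\kappa^2\int f\psi .
$$

Keep $V$ and $\psi$ fixed, and mollify $f$ in the radial variable. We obtain $f_1\in C_c^\infty$ such that $0\le f_1\le\delta$, $2\mathcal E(f_1,0)=I(f_1)<0$, and

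$$
\kappa\int f_1\psi>\frac1\kappa\int\widetilde A(V)\psi .
$$

By Lemma 4.2, the last term in (7.2) tends to zero along some sequence $T\to\infty$. So (7.2) fails for the data $(f_1,0)$ and some finite $T$. Hence $T(f_1,0)<\infty$. ∎

**Lemma 7.3.** *Let $f,g\in C_c^\infty$ be nonnegative and not both zero. There is a constant $C_*\geq 1$, depending only on $n,A,f,g$, with the following property. Let $\varepsilon,\kappa_0\in(0,1]$ and $1\le a<b$. Suppose that some nonzero $Y\in H^1_0(a,b)$ satisfies*

$$
\int(Y'^2-QY^2)\,dr\le-2\kappa_0^2\int Y^2dr,
$$

*and that*

$$
a\ge C_*\Big(1+\log\frac b{\varepsilon\kappa_0}\Big).\tag{7.3}
$$

*If a weak solution with data $(\varepsilon f,\varepsilon g)$ exists on $[0,T)$, with $C_*\le T<\infty$, then*

$$
\kappa_0T\le C_*\Big(b+\log\big(1+Q(T)^{-1}\big)\Big).\tag{7.4}
$$

*Proof.* Let $V(r)=Q(r+a/2)$ for $r<b$, and $V=0$ otherwise. If $C_*$ is large, (7.3) ensures that $V\le1$, and that $|\rho(\rho-1)|\sinh^{-2}r\le\kappa_0^2$ for $r\ge a/2$. Apply (2.4) to $\chi=Y(r+a/2)\sinh^{-\rho}r$. This shows that (7.1) holds with $S=b$ and $\kappa\ge\kappa_0$.

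By (2.1), $\widetilde A(V)\le e^{-\rho a/2}e^{-\rho r}$ for $r<b$. Lemma 7.1 then gives

$$
\frac1\kappa\int\widetilde A(V)\psi\le\frac{Cb^2}{\kappa_0}e^{-\rho a/2},\qquad\varepsilon\int(g+\kappa f)\psi\ge c\,\varepsilon\kappa_0 .
$$

If $C_*$ is large, (7.3) makes the first bound at most half of the second. Lemma 7.2 now yields

$$
c\,\varepsilon\kappa_0\le Ce^{Cb-\kappa_0T}\big(1+Q(T)^{-N}\big).
$$

Take logarithms. Since $\log(1/(\varepsilon\kappa_0))\le a\le b$, we obtain (7.4). ∎

*Proof of Theorem 3.4.* By Lemma 4.4, the first hypothesis of Lemma 7.3 holds with $a=a_k-1$, $b=b_k+1$ and $\kappa_0^2=1/(4b_k^3)$. Since $a_k/\log b_k\to\infty$, we can fix $k$ such that (7.3) holds with $\varepsilon=1$.

Equation (3.6) is oscillatory, so $Q(T)>1/(4T^2)$ along a sequence $T\to\infty$. Inequality (7.4) fails for large $T$ in that sequence. Hence $T(f,g)<\infty$. ∎

*Proof of Theorem 3.5(b), completed.* For large $r$ we have $Q(r)\ge\mu_1r^{1-p}$, where $\mu_1>0$, and $\mu_1>1/4$ if $p=3$. In both cases $Q(r)\ge\mu_2r^{-2}$ for large $r$, with some $\mu_2>1/4$. By comparison with Euler's equation, Theorem 3.4 applies with $b_k/a_k$ bounded. So the lifespan is finite for all $\varepsilon>0$.

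Choose $K>1$ and a nonzero $Y_0\in C_c^\infty(1,K)$. If $p=3$, require also that

$$
\int Y_0'^2\,dr<\mu_1\int Y_0^2r^{-2}\,dr,
$$

which is possible because the constant $1/4$ in Hardy's inequality is sharp. For large $a$, the function $Y(r)=Y_0(r/a)$ satisfies

$$
\int(Y'^2-QY^2)\,dr\le\frac1a\int Y_0'^2dr-\mu_1a^{2-p}\int Y_0^2r^{1-p}dr\le-2c_0a^{1-p}\int Y^2dr
$$

for some $c_0>0$.

Set $\Lambda=\log(1/\varepsilon)$, and take $a=2C_*\Lambda$, $b=Ka$ and $\kappa_0^2=c_0a^{1-p}$. Then (7.3) holds for small $\varepsilon$, and (7.4) gives

$$
T\le C\Lambda^{(p-1)/2}(\Lambda+\log T).
$$

This fails for $T=C'\Lambda^{(p+1)/2}$ if $C'$ is large and $\varepsilon$ is small. The upper bound in (3.7) follows. ∎
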